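\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\e{\varepsilon}
\def\Tm{T_{\max}}
\def\io{\int_\Omega}
\def\ib{\int_{\partial\Omega}}

\begin{document}
\title{Global Regularity for a Repulsion Keller--Segel System with a Logarithmic Sensitivity in Three and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for the chemo-repulsion system
$\rho_t=\Delta\rho+\chi\nabla\cdot(\rho\nabla\log c)$, $\gamma c_t=\Delta c-c+\rho$
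in a smooth bounded domain of $\mathbb{R}^d$. For $\chi=\gamma=1$ and $d=3$, Jiang constructed global weak solutions and showed that on convex domains they become smooth after a waiting time. We prove that for these coefficients no singularity ever forms. In every dimension $3\le d\le15$, for data of any size and without symmetry or convexity assumptions, the solution is global, classical and bounded, and it converges exponentially to a constant. More generally, we obtain an explicit region of admissible $(\chi,\gamma)$ in each dimension. For $d=3$ it contains all positive pairs with $\gamma\chi\le1$ and all those with $\gamma\le1$, $\chi<4$. The main tool is a dimension-free energy-dissipation inequality for the $L^p$ norm of $\rho+A|\nabla c|^2/c$, which is valid beyond the scaling-critical exponent $p=d/2$.
\end{abstract}

\section{Introduction}
Cells that secrete a chemical may move toward it or away from it. In the first case the Keller--Segel model can develop singularities in finite time \cite{BBTW15,Win13}. In the second case the drift tends to disperse the cells. However, when the signal obeys a parabolic equation it lags behind the density, and it is hard to rule out concentration. For the prototype system
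\begin{equation}\label{chemo0}
\rho_t-\Delta\rho=\nabla\cdot(\rho\nabla c),\qquad c_t-\Delta c+c=\rho,
\end{equation}
Cie\'slak, Lauren\c{c}ot and Morales-Rodrigo \cite{CLM08} found global classical solutions in dimension $d=2$ and global weak solutions for $d=3,4$. Their Lyapunov functional is critical for the scaling when $d=2$ and supercritical when $d\ge3$. For general data in three dimensions, regularity is known only conditionally; see \cite{CFHS24} and the recent account in \cite{LLM26}.

This paper deals with cells that respond to the logarithm of the signal, in accordance with the Weber--Fechner law (cf. \cite{OS97}):
\begin{equation}\label{chemo1}
\begin{cases}
\rho_t-\Delta \rho=\chi\nabla \cdot(\rho\nabla\log c),\qquad &x\in\Omega,\;t>0,\\
\gamma c_t-\Delta c+c=\rho,\qquad &x\in\Omega,\;t>0,\\
\partial_\nu\rho=\partial_\nu c=0,\qquad &x\in\partial\Omega,\;t>0,\\
\rho(x,0)=\rho_I(x),\;\; c(x,0)=c_I(x),\qquad & x\in\Omega.
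\end{cases}
\end{equation}
Here $\Omega\subset\mathbb{R}^d$ is a smooth bounded domain, $\gamma>0$, and repulsion corresponds to $\chi>0$. Working with the normalization $\chi=\gamma=1$, Jiang \cite{J20} established an energy-dissipation identity for $\io(\rho\log\rho+2|\nabla\sqrt c|^2)$. He deduced global classical solvability for $d=2$ and global weak solvability for $d=3$. He also proved that on convex domains the weak solutions are eventually smooth and stabilize exponentially. For $d\le2$ see also Chen, Kong and Wang \cite{CKW21}. This energy is again supercritical for $d\ge3$, so it does not decide whether three-dimensional solutions can blow up. Two further questions are left open in \cite{J20}: global existence for $d=4$, even of weak solutions, and convergence on non-convex domains.

More is known about the attractive case $\chi<0$. For $\gamma=1$, Winkler \cite{Win11} and Fujie \cite{Fujie15} used the integrals $\io\rho^pc^{-r}$ to obtain global bounded solutions when $|\chi|<\sqrt{2/d}$; see \cite{ZZ16} for $\gamma\ne1$. At $\gamma=1$ that computation gives the same bound for repulsion, and so it does not reach $\chi=1$ in any dimension $d\geq3$. For attraction, the value $\sqrt{2/d}$ was exceeded by Lankeit \cite{Lankeit16} when $d=2$ and by Le \cite{Le25} when $d\ge3$. Recently Ahn and Hwang \cite{AH26} removed all restrictions in the plane. Large-data regularity in all dimensions has also been proved for the chemotaxis-consumption system \cite{SWY26}. That proof relies on an a priori upper bound for the signal, which is not available for \eqref{chemo1}.

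We first fix some notation. We assume throughout that
\begin{equation}\label{ini}
\rho_I\in C^0(\overline{\Omega}),\quad c_I\in C^1(\overline{\Omega}),\quad\partial_\nu c_I|_{\partial\Omega}=0,\quad\rho_I\geq0,\quad\rho_I\not\equiv0,\quad c_I>0\text{ in }\overline\Omega.
\end{equation}
We put $\M=|\Omega|^{-1}\io\rho_I$ and write $\lambda_1$ for the first positive Neumann eigenvalue of $-\Delta$. We call \eqref{chemo1} \emph{globally regular} if, for every smooth bounded $\Omega\subset\mathbb{R}^d$ and all data satisfying \eqref{ini}, its unique maximal classical solution exists for all $t>0$ and
\begin{equation}\label{bdd}
\sup_{t>0}\big(\|\rho(t)\|_{L^\infty(\Omega)}+\|c(t)\|_{L^\infty(\Omega)}\big)<\infty.
\end{equation}

Our first result applies in any dimension.

\begin{theorem}\label{TH1}
Let $d\ge3$, $\gamma>0$ and $\chi\in\mathbb{R}$. Suppose that there is $a>0$ such that
\begin{equation}\label{cond}
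(\chi-2a)^2<4a,\qquad \Big(\frac1\gamma-1-2a\Big)^2<8a-4(d-2)a^2.
\end{equation}
Then \eqref{chemo1} is globally regular. In particular, this is so if $\gamma=1$ and
\begin{equation}\label{cond1}
\frac{4}{d-1}-\sqrt{\frac{8}{d-1}}<\chi<\frac{4}{d-1}+\sqrt{\frac{8}{d-1}}.
\end{equation}
\end{theorem}

The left end of \eqref{cond1} is never positive. The right end equals $4$ for $d=3$, and it exceeds $1$ for all $d\le15$. In three dimensions we can also treat arbitrarily small and arbitrarily large relaxation times $\gamma$.

\begin{theorem}\label{TH2}
Let $d=3$ and $\chi,\gamma>0$. Then \eqref{chemo1} is globally regular in each of the following cases:
\begin{enumerate}[(i)]
\item $\gamma\chi\le1$;
\item $\gamma\le1$ and $\chi<4$;
\item $\gamma<5$ and $\chi\le2$;
\item $\chi\le 2/9$.
\end{enumerate}
\end{theorem}

For the longtime behavior, a second Lyapunov functional makes convexity unnecessary when $\gamma\chi\le1$.

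\begin{theorem}\label{TH3}
Let $d\ge2$ and $\chi,\gamma>0$. Assume that $\gamma\chi\le1$ or that $\Omega$ is convex. Let $(\rho,c)$ be a global classical solution satisfying \eqref{bdd}, and let $0<\lambda<\min\{\lambda_1,(1+\lambda_1)/\gamma\}$. Then there is $C>0$ such that for $t\ge1$,
\begin{equation}\label{rates}
\begin{split}
\|\rho(t)-\M\|_{L^\infty(\Omega)}+\|\nabla c(t)\|_{L^\infty(\Omega)}&\le Ce^{-\lambda t},\\
\|c(t)-\M\|_{L^\infty(\Omega)}&\le Ce^{-\min\{\lambda,1/\gamma\}t}.
\end{split}
\end{equation}
\end{theorem}

Together these theorems answer the three questions above for the system analyzed in \cite{J20}.

\begin{corollary}\label{COR}
Suppose that $\chi=\gamma=1$ and $3\le d\le15$, or that $d=3$ and $0<\gamma\chi\le1$. Then on every smooth bounded domain and for all data satisfying \eqref{ini}, problem \eqref{chemo1} has a unique global classical solution. This solution is bounded and satisfies \eqref{rates}.
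\end{corollary}

Theorem \ref{TH1} also has a consequence for attraction. If $d\ge9$, the left end of \eqref{cond1} lies below $-\sqrt{2/d}$, and as $d\to\infty$ it is asymptotic to twice that value. We do not claim that any of our parameter ranges is optimal. In particular, the case $d=3$, $\gamma=1$, $\chi\ge4$ is not settled here. Neither is system \eqref{chemo0}, which arises formally from \eqref{chemo1} in a limit $\chi\to\infty$.

Let us describe the idea of the proof. We estimate the density and the signal gradient together, through the single function
\begin{equation*}
\Phi=\rho+A\frac{|\nabla c|^2}{c},\qquad A=\gamma a(p-1).
\end{equation*}
The dissipation density of $\io\Phi^p$ is bounded from below by a multiple of $\Phi^p$ times a \emph{convex combination of two quadratic forms with constant coefficients}. The weights are the shares of the two summands in $\Phi$. The forms do not involve the dimension, and \eqref{cond} says exactly that both are positive definite at $p=d/2$. We thus get a bound for $\nabla\log c$ in $L^{2p}$ with $2p>d$, which is subcritical. The link with \cite{J20} is that
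\begin{equation*}
\frac1{p-1}\io(\Phi^p-\rho)\longrightarrow\io\Big(\rho\log\rho+\gamma a\frac{|\nabla c|^2}{c}\Big)\qquad\text{as }p\searrow1,
\end{equation*}
and the limit is Jiang's energy when $\gamma=1$ and $a=1/2$.

Several ingredients have antecedents. Winkler \cite{Win10b} combined powers of $\rho$ and $|\nabla c|^2$ in a model where strong logistic damping supplies the good term. Le \cite{Le25} used a sum of separate weighted integrals of $\rho^p$ and $|\nabla c|^{2p}$, and Lemma \ref{lmfast} below is of that type. The weighted gradient calculus in Lemmas \ref{lmS} and \ref{lmK} goes back to Winkler \cite{Win12,Win22}. The computation in Lemma \ref{lmslow} is of Bakry--\'Emery type, as in \cite{CFHS24}. Combinations of $\io\rho\log\rho$ and $\io\rho\log c$ are known from the planar attractive problem; see \cite{Lankeit16} and the references there.

Section 2 contains the local theory and a boundedness criterion. In Section 3 we derive the energy-dissipation inequality and prove Theorem \ref{TH1}. Section 4 treats small and large $\gamma$ in three dimensions, and Section 5 is devoted to convergence.

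\section{Local Solutions and Auxiliary Lemmas}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and matrices carry the Frobenius norm. Constants $C$ may depend on $\Omega$, on the parameters and on the data, but never on time.

The local theory is standard. See \cite[Theorem 2.1 and Lemma 2.1]{J20}, which rest on \cite[Lemma 3.1]{BBTW15} and \cite{Fujie15}; the values of $\chi\in\mathbb{R}$ and $\gamma>0$ play no role in the proofs.

\begin{theorem}\label{local}
Under \eqref{ini}, problem \eqref{chemo1} has a unique maximal classical solution
\[
(\rho,c)\in C(\overline\Omega\times[0,\Tm);\mathbb{R}^2)\cap C^\infty(\overline\Omega\times(0,\Tm);\mathbb{R}^2)
\]
with $c\in L^\infty_{\rm loc}([0,\Tm);W^{1,r}(\Omega))$ for $d<r<\infty$. If $\Tm<\infty$, then $\rho$ is unbounded. Moreover, there is $c_*>0$ such that for $0<t<\Tm$ we have $\rho>0$ and $c\ge c_*$ in $\overline\Omega$, and
\begin{equation}\label{mass}
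\io\rho=\io\rho_I,\qquad \io c\le\max\Big\{\io c_I,\io\rho_I\Big\}.
\end{equation}
\end{theorem}

The equations are invariant under $(\rho,c)\mapsto(\rho/c_*,c/c_*)$. We therefore assume from now on that
\begin{equation}\label{low}
c\ge1.
\end{equation}
We also fix $t_0\in(0,\Tm)$ and use the abbreviations
\begin{equation*}
\e=\frac1\gamma,\qquad w=\frac\rho c,\qquad q=\nabla\log c,\qquad s=|q|^2,\qquad S=cs=\frac{|\nabla c|^2}{c}.
\end{equation*}

Boundary integrals will be handled by the next lemma. Its first part is \cite[Lemma 4.2]{MS14}, and its second part is the trace theorem in $W^{1,1}(\Omega)$.

\begin{lemma}\label{lmbd}
There is $\kappa\ge0$, with $\kappa=0$ if $\Omega$ is convex, such that every $f\in C^2(\overline\Omega)$ with $\partial_\nu f=0$ on $\partial\Omega$ satisfies $\partial_\nu|\nabla f|^2\le\kappa|\nabla f|^2$ on $\partial\Omega$. Furthermore,
\begin{equation}\label{trace}
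\ib|f|\le C\io(|\nabla f|+|f|)\qquad\text{for all }f\in W^{1,1}(\Omega).
\end{equation}
\end{lemma}

We shall use the following estimates for the Neumann heat semigroup (see \cite[Lemma 1.3]{Win10}).

\begin{lemma}\label{lmpq}
Let $1\le r\le m\le\infty$ and $1<\sigma<\infty$. For $t>0$, $f\in C(\overline\Omega)$ and $F\in C^1(\overline\Omega;\mathbb{R}^d)$ with $F\cdot\nu=0$ on $\partial\Omega$,
\begin{gather*}
\|e^{t\Delta}f\|_m\le C\big(1+t^{-\frac d2(\frac1r-\frac1m)}\big)\|f\|_r,\qquad
\|\nabla e^{t\Delta}f\|_\infty\le C\big(1+t^{-\frac12}\big)\|f\|_\infty,\\
\|e^{t\Delta}\nabla\cdot F\|_\infty\le C\big(1+t^{-\frac12-\frac d{2\sigma}}\big)e^{-\lambda_1t}\|F\|_\sigma.
\end{gather*}
\end{lemma}

They reduce global regularity to a subcritical bound on the drift.

\begin{lemma}\label{lmcri}
If $\sup_{t_0\le t<\Tm}\|q(t)\|_r<\infty$ for some $r>d$, then $\Tm=\infty$ and \eqref{bdd} holds. For any global solution satisfying \eqref{bdd}, every space-time derivative of $\rho$ and $c$ is bounded on $\overline\Omega\times[1,\infty)$.
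\end{lemma}
\begin{proof}
Fix $\sigma\in(d,r)$ and define $m\in(1,\infty)$ by $1/\sigma=1/r+1/m$. For $t_0<T<\Tm$ let $N=\max_{[t_0,T]}\|\rho\|_\infty$. By \eqref{mass},
\[
\|\rho q\|_\sigma\le\|\rho\|_m\|q\|_r\le CN^{1-1/m}\qquad\text{on }[t_0,T].
\]
We apply Lemma \ref{lmpq} to
\[
\rho(t)=e^{(t-t_0)\Delta}\rho(t_0)+\chi\int_{t_0}^te^{(t-\tau)\Delta}\nabla\cdot(\rho q)(\tau)\,d\tau.
\]
Since $\frac12+\frac d{2\sigma}<1$, this gives $N\le C+CN^{1-1/m}$ with $C$ independent of $T$. Hence $\rho$ is bounded and $\Tm=\infty$.

If $\rho$ is bounded, the formula
\begin{equation}\label{cform}
c(t)=e^{\e t(\Delta-1)}c_I+\e\int_0^te^{\e(t-\tau)(\Delta-1)}\rho(\tau)\,d\tau
\end{equation}
shows that $c$ is bounded, and that $\nabla c$ is bounded for $t\ge1/4$. The flux $\rho q$ is then bounded for $t\geq1/4$, so $\rho$ is uniformly H\"older continuous for $t\ge1/2$ by \cite{PV93}. The bounds on derivatives follow by applying Schauder estimates \cite{LSU} alternately to the two equations on time intervals of fixed length.
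\end{proof}

Finally, we record two pointwise identities that involve only the signal equation.

\begin{lemma}\label{lmS}
In $\overline\Omega\times(0,\Tm)$ we have
\begin{align}
\gamma S_t-\Delta S+S&=2q\cdot\nabla\rho-\rho s-2c|\nabla q|^2,\label{eqS}\\
(\gamma\partial_t-\Delta+1)(cs^2)&=4cs\,q\cdot\nabla w+\rho s^2-4cs|\nabla q|^2-2c|\nabla s|^2.\label{eqK}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal L=\gamma\partial_t-\Delta-2q\cdot\nabla$. Taking the gradient of $\gamma(\log c)_t=\nabla\cdot q+s+w-1$ gives $\mathcal Lq=\nabla w$. Hence
\[
\mathcal Ls=2q\cdot\nabla w-2|\nabla q|^2,\qquad \mathcal L(s^2)=2s\mathcal Ls-2|\nabla s|^2.
\]
For any smooth $f$ we have $(\gamma\partial_t-\Delta+1)(cf)=c\mathcal Lf+\rho f$. Take $f=s$ and $f=s^2$, and use $c\nabla w=\nabla\rho-\rho q$ in the first case.
\end{proof}

\section{Existence of Global Bounded Solutions}
\subsection{An $L^p$ Energy-Dissipation Inequality}
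The following proposition is the core of the paper. Its hypotheses do not mention the dimension.

\begin{proposition}\label{en}
Let $p>1$ and $a>0$ satisfy
\begin{equation}\label{condp}
(\chi-2a)^2<4a,\qquad(\e-1-2a)^2<8a-8(p-1)a^2.
\end{equation}
Put $A=\gamma a(p-1)$ and $\Phi=\rho+AS$. Then there is $\eta_0>0$, depending only on $p,a,\chi,\gamma$, such that on $(0,\Tm)$,
\begin{equation}\label{energy}
\frac1p\frac{d}{dt}\io\Phi^p+\eta_0\io\Phi^p\big(|\nabla\log\Phi|^2+|q|^2\big)\le\e\kappa\ib\Phi^p.
\end{equation}
In particular, $\|\Phi(t)\|_p$ is non-increasing if $\Omega$ is convex.
\end{proposition}
\begin{proof}
Let $\delta=p-1$, so that $\e A=\delta a$. The function $\Phi$ is smooth and positive for $t>0$. By \eqref{eqS},
\[
\Phi_t=\nabla\cdot\big(\nabla\rho+\chi\rho q+\e A\nabla S\big)+\delta a\big(2q\cdot\nabla\rho-\rho s-2c|\nabla q|^2-S\big).
\]
Set $X=\nabla\log\Phi$. We multiply by $\Phi^\delta$, integrate by parts in the divergence term and drop the term $-\delta aS\Phi^\delta$. This yields
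\begin{equation}\label{en1}
\frac1p\frac d{dt}\io\Phi^p+\io\Phi^\delta\,\mathcal R\le\e A\ib\Phi^\delta\partial_\nu S,
\end{equation}
where
\[
\mathcal R=\delta X\cdot\big(\nabla\rho+\chi\rho q+\e A\nabla S\big)-2\delta a\,q\cdot\nabla\rho+\delta a\rho s+2\e Ac|\nabla q|^2.
\]
By Lemma \ref{lmbd}, $A\partial_\nu S\le\kappa AS\le\kappa\Phi$ on $\partial\Omega$. It remains to bound $\mathcal R$ from below pointwise.

Put $Y=\nabla S/S$ where $S>0$, and $Y=0$ elsewhere. Since $\nabla S=Sq+2c(\nabla q)q$, the relations
\begin{equation}\label{en2}
\nabla S=SY,\qquad S|Y-q|^2\le4c|\nabla q|^2
\end{equation}
hold everywhere, including at the zeros of $q$. Moreover,
\begin{equation}\label{en3}
\nabla\rho=\Phi X-ASY=\rho X+AS(X-Y).
\end{equation}
We insert \eqref{en2} and \eqref{en3} into $\mathcal R$. Every resulting term carries either the factor $\rho$ or the factor $AS$, and we obtain
\begin{equation}\label{split}
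\mathcal R\ge\rho\,Q_1+AS\,Q_2
\end{equation}
with
\begin{align*}
Q_1&=\delta\big(|X|^2+(\chi-2a)X\cdot q+a|q|^2\big),\\
Q_2&=\delta|X|^2+\delta(\e-1)X\cdot Y-2\delta a\,q\cdot(X-Y)+\frac\e2|q-Y|^2.
\end{align*}
The first inequality in \eqref{condp} says that $Q_1$ is positive definite in $(X,q)$. In $Q_2$ we substitute $U=X-Y$ and $V=q-Y$, and complete the squares:
\begin{align*}
Q_2&=\delta|U|^2+\delta(1+\e-2a)U\cdot Y+\delta\e|Y|^2-2\delta a\,U\cdot V+\frac\e2|V|^2\\
&=\delta\e\Big|Y+\frac{1+\e-2a}{2\e}U\Big|^2+\frac\e2\Big|V-\frac{2\delta a}{\e}U\Big|^2\\
&\qquad+\frac{\delta}{4\e}\Big(4\e-(1+\e-2a)^2-8\delta a^2\Big)|U|^2.
\end{align*}
Since $4\e-(1+\e-2a)^2=8a-(\e-1-2a)^2$, the last coefficient is positive by the second inequality in \eqref{condp}. Thus $Q_2$ is positive definite in $(U,V,Y)$, and hence in $(X,Y,q)$.

We can therefore choose $\eta_0>0$ such that both $Q_1$ and $Q_2$ are at least $\eta_0(|X|^2+|q|^2)$. Then \eqref{split} gives $\mathcal R\ge\eta_0\Phi(|X|^2+|q|^2)$, and \eqref{energy} follows from \eqref{en1}.
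\end{proof}

The dissipation absorbs the boundary term on any smooth domain.

\begin{lemma}\label{boun}
Under the assumptions of Proposition \ref{en}, $\sup_{t_0\le t<\Tm}\io\Phi^p<\infty$.
\end{lemma}
\begin{proof}
Let $\D=\io\Phi^p(|\nabla\log\Phi|^2+s)$. By \eqref{trace} and Young's inequality,
\[
\e\kappa\ib\Phi^p\le C\io\Phi^p(|\nabla\log\Phi|+1)\le\frac{\eta_0}2\D+C\io\Phi^p.
\]
Hence
\begin{equation}\label{b1}
\frac1p\frac d{dt}\io\Phi^p+\frac{\eta_0}2\D\le C\io\Phi^p.
\end{equation}
As $S^{p+1}=(S^ps)\,c$, H\"older's inequality and \eqref{mass} give
\[
\io S\le\Big(\io S^ps\Big)^{\frac1{p+1}}\Big(\io c\Big)^{\frac1{p+1}}|\Omega|^{\frac{p-1}{p+1}}\le C\D^{\frac1{p+1}}.
\]
Together with mass conservation, this shows that $(\io\Phi)^p\le C+C\D^{p/(p+1)}$. Now apply the Gagliardo--Nirenberg inequality to $\Phi^{p/2}$, followed by Young's inequality. For every $\eta>0$ we get
\[
\io\Phi^p\le\eta\io\Phi^p|\nabla\log\Phi|^2+C_\eta\Big(\io\Phi\Big)^p\le2\eta\D+C'_\eta.
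\]
For small $\eta$, \eqref{b1} then implies $\frac d{dt}\io\Phi^p+\io\Phi^p\le C$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{TH1}}
Condition \eqref{cond} is \eqref{condp} with $p=d/2$. The inequalities are strict, so \eqref{condp} also holds for some $p>d/2$. By \eqref{low} we have $|q|^2\le S\le\Phi/A$. Lemma \ref{boun} therefore bounds $\|q\|_{2p}$ on $[t_0,\Tm)$, and Lemma \ref{lmcri} applies because $2p>d$.

If $\gamma=1$, then \eqref{cond} reads
\[
2a-2\sqrt a<\chi<2a+2\sqrt a,\qquad a<\frac2{d-1}.
\]
Under \eqref{cond1}, this holds for $a$ slightly below $2/(d-1)$.\qed

\section{Fast and Slow Signals in Three Dimensions}
In this section $d=3$ and $\chi>0$. Condition \eqref{cond} fails when the two diffusivities are very different. In those regimes we bound
\[
K=\io cs^2=\io\frac{|\nabla c|^4}{c^3}
\]
instead. This suffices by Lemma \ref{lmcri}, since $\|q\|_4^4\le K$ and $4>3$.

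\subsection{A Quartic Estimate for the Signal}
Let $\xi=\nabla\log\rho+\chi q$, so that $\rho_t=\nabla\cdot(\rho\xi)$. Let also $\ell=\chi+\frac34$.

\begin{lemma}\label{lmK}
On $(0,\Tm)$ we have both
\begin{align}
\gamma K'+K&\le\io c\,(15w^2s-3ws^2)+C,\label{K1}\\
\gamma K'+K&\le\io\rho\,(\ell^{-3}|\xi|^4-\ell|q|^4)+C.\label{K2}
\end{align}
\end{lemma}
\begin{proof}
From $\io\nabla\cdot(cs^2q)=0$ we get
\[
\io cs^3=-\io cs\,\nabla q:(sI+4q\otimes q).
\]
Since $|sI+4q\otimes q|^2=27s^2$, the Cauchy--Schwarz inequality gives $\io cs^3\le27\io cs|\nabla q|^2$. By Lemma \ref{lmbd}, Young's inequality and \eqref{mass},
\begin{align*}
\ib\partial_\nu(cs^2)&\le C\io c\big(|q|^3|\nabla q|+|q|^5+|q|^4\big)\\
&\le\frac1{28}\io c\big(s|\nabla q|^2+s^3\big)+C\le\io cs|\nabla q|^2+C.
\end{align*}
Integrating \eqref{eqK}, we conclude that
\begin{equation*}
\gamma K'+K+3\io cs|\nabla q|^2\le R+C,\qquad R=\io\big(4cs\,q\cdot\nabla w+\rho s^2\big).
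\end{equation*}
We estimate $R$ in two ways. Integrating by parts and using $|sI+2q\otimes q|^2=11s^2$, we find
\begin{align*}
R&=-4\io cw\,\nabla q:(sI+2q\otimes q)-3\io cws^2\\
&\le\io c\Big(3s|\nabla q|^2+\frac{44}3w^2s-3ws^2\Big),
\end{align*}
which gives \eqref{K1}. Alternatively, $c\nabla w=\rho(\xi-(1+\chi)q)$ shows that
\[
R=4\io\rho\,(s\,q\cdot\xi-\ell s^2).
\]
Then \eqref{K2} follows from Young's inequality $4|q|^3|\xi|\le3\ell|q|^4+\ell^{-3}|\xi|^4$.
\end{proof}

\subsection{Small Relaxation Times}
\begin{lemma}\label{lmfast}
If $\gamma\le1/5$ and $\gamma\chi\le1$, then $K$ is bounded on $[t_0,\Tm)$.
\end{lemma}
\begin{proof}
Let
\[
\mu=\min\Big\{1,\frac{\chi}{\e-1}\Big\}\in(0,1],\qquad G=\io\rho^2c^{-\mu}=\io c^{2-\mu}w^2,
\]
and put $Z=\nabla\log\rho-\mu q$. Using both equations and integrating by parts, we obtain
\[
G'=\io\rho^2c^{-\mu}\Big(-2|Z|^2-2\big(\chi-\mu(\e-1)\big)Z\cdot q-\e\mu(1-\mu)s-\e\mu(w-1)\Big).
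\]
Maximizing over $Z$ gives
\begin{equation}\label{G1}
\gamma G'\le\io c^{2-\mu}w^2(\theta s-\mu w+\mu),\qquad\theta=\frac\gamma2\big(\chi-\mu(\e-1)\big)^2.
\end{equation}
If $\mu<1$, then $\theta=0$. If $\mu=1$, then $\e-1\le\chi\le\e$, and so $\theta\le\gamma/2\le1/10$. In both cases $\theta c^{2-\mu}\le\mu c/10$. Also $c\le c^{2-\mu}\le c^2$ by \eqref{low}. Adding $B=\mu/150$ times \eqref{K1} to \eqref{G1}, we get
\[
\gamma(G+BK)'+BK+\frac\mu2\io c^{2-\mu}w^3+\frac\mu2\io cw\Big(w-\frac s5\Big)^2\le\mu G+C.
\]
Since $(1+\mu)w^2\le\frac\mu2w^3+C$, it follows that
\[
\gamma(G+BK)'+(G+BK)\le C\io c^2+C.
\]
Finally, $\|c\|_2$ is bounded by \eqref{cform}, \eqref{mass} and Lemma \ref{lmpq}, because $t^{-3/4}$ is integrable at $0$. Hence $G+BK$ is bounded on $[t_0,\Tm)$.
\end{proof}

\subsection{Arbitrary Relaxation Times}
\begin{lemma}\label{lmslow}
If $\chi\le2/9$, then $K$ is bounded on $[t_0,\Tm)$ for every $\gamma>0$.
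\end{lemma}
\begin{proof}
Write $z=c_t/c$, $b=\chi q$ and $H=\nabla\xi$; the matrix $H$ is symmetric. Put
\[
P=\frac{\rho_t}{\rho}=\operatorname{tr}H+(\xi-b)\cdot\xi,\qquad J=\io\rho|\xi|^2+\gamma\chi\io cz^2.
\]
We first compute $J'$. We have $\xi_t=\nabla P+\chi\nabla z$ and
\[
\xi\cdot\nabla P=\xi\cdot\Delta\xi+2H\xi\cdot\xi-H\xi\cdot b-(\nabla b)\xi\cdot\xi.
\]
Since $\nabla\rho=\rho(\xi-b)$, and $\xi\cdot\nu=0$ on $\partial\Omega$, integration by parts gives $\io\rho_t|\xi|^2=-2\io\rho H\xi\cdot\xi$ and
\[
\io\rho\,\xi\cdot\Delta\xi=\frac12\ib\rho\,\partial_\nu|\xi|^2-\io\rho\big(|H|^2+H\xi\cdot(\xi-b)\big).
\]
Therefore
\[
\frac d{dt}\io\rho|\xi|^2=\ib\rho\,\partial_\nu|\xi|^2-2\Gamma-2\chi\io\rho_tz,\qquad\Gamma=\io\rho\big(|H|^2+(\nabla b)\xi\cdot\xi\big).
\]
Differentiating the signal equation in time, we also find
\begin{align*}
\gamma\frac d{dt}\io cz^2&=\io\big(2z(\Delta c_t-c_t+\rho_t)-z^2(\Delta c-c+\rho)\big)\\
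&=-2\io c|\nabla z|^2-\io(\rho+c)z^2+2\io\rho_tz.
\end{align*}
The terms $\io\rho_tz$ cancel in $J'$. Lemma \ref{lmbd}, applied to $\log\rho+\chi\log c$, thus gives
\begin{equation}\label{J1}
J'+2\Gamma+\chi\io cz^2\le\kappa\ib\rho|\xi|^2.
\end{equation}

Next we estimate $\Gamma$. Integrating $\nabla\cdot(\rho(b\cdot\xi)\xi)$ and $\nabla\cdot(\rho|\xi|^2\xi)$ over $\Omega$ yields
\[
\io\rho(\nabla b)\xi\cdot\xi=-\io\rho\big(P\,b\cdot\xi+H\xi\cdot b\big),\qquad 0=\io\rho\big(P|\xi|^2+2H\xi\cdot\xi\big).
\]
We insert the first identity into $\Gamma$ and add one third of the second. With
\[
g=\frac13|\xi|^2-b\cdot\xi,\qquad\Lambda=gI+\frac23\xi\otimes\xi-\frac12(b\otimes\xi+\xi\otimes b),
\]
the result is $\Gamma=\io\rho\big(|H|^2+H:\Lambda+g(|\xi|^2-b\cdot\xi)\big)$. In three dimensions,
\[
|\Lambda|^2=\frac{11}9|\xi|^4-\frac{16}3|\xi|^2\,b\cdot\xi+\frac{11}2(b\cdot\xi)^2+\frac12|b|^2|\xi|^2.
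\]
Completing the square, we arrive at
\begin{align}
\Gamma&=\io\rho\Big(\Big|H+\frac\Lambda2\Big|^2+\frac1{36}|\xi|^4-\frac38(b\cdot\xi)^2-\frac18|b|^2|\xi|^2\Big)\nonumber\\
&\ge\io\rho\Big(\Big|H+\frac\Lambda2\Big|^2+\frac1{72}|\xi|^4-\frac92\chi^4|q|^4\Big).\label{J2}
\end{align}

For $\chi\le2/9$ we have $18\chi^2<\ell^2$, so we can choose $B$ with $9\chi^4/\ell<B<\ell^3/36$. We add $B$ times \eqref{K2} to \eqref{J1}, and use \eqref{J2} together with $|\Lambda|^2\le C(|\xi|^4+|q|^4)$. For some $\eta>0$ this gives
\[
(J+\gamma BK)'+\chi\io cz^2+BK+\eta\io\rho\big(|H|^2+|\xi|^4+|q|^4\big)\le\kappa\ib\rho|\xi|^2+C.
\]
By \eqref{trace}, Young's inequality and \eqref{mass},
\begin{align*}
\e\io\rho|\xi|^2+\kappa\ib\rho|\xi|^2&\le C\io\rho\big(|\xi||H|+|\xi|^3+|q||\xi|^2+|\xi|^2\big)\\
&\le\eta\io\rho\big(|H|^2+|\xi|^4+|q|^4\big)+C.
\end{align*}
Hence $(J+\gamma BK)'+\e(J+\gamma BK)\le C$. As $J\geq0$, the lemma follows.
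\end{proof}

\subsection{Proof of Theorem \ref{TH2}}
For $d=3$, condition \eqref{cond} reads $(\chi-2a)^2<4a$ and $(\e-1-2a)^2<4a(2-a)$. It is satisfied in the following ranges:
\[
\begin{array}{c|c|c}
a&\e=1/\gamma&\chi\\ \hline
2/5&1/5<\e\le1&0<\chi\le2\\
1&1<\e<5&0<\chi<4\\
3/2&4\le\e<5&4\le\chi<5
\end{array}
\]
Case (iv) follows from Lemmas \ref{lmslow} and \ref{lmcri}.

In case (i) we have $\chi\le\e$. If $\e\le1/5$, we are in case (iv). If $1/5<\e<5$, one of the rows of the table applies, and we use Theorem \ref{TH1}. If $\e\ge5$, we use Lemmas \ref{lmfast} and \ref{lmcri}.

Case (ii) follows from \eqref{cond1} when $\e=1$, from the second row when $1<\e<5$, and from (i) when $\e\ge5$. Case (iii) follows from (ii) and the first row.\qed

\section{Exponential Stabilization}
\subsection{A Lyapunov Functional on General Domains}
The energy of \cite{J20} contains $\nabla c$, and this produces a boundary term of unknown sign on non-convex domains. When $\gamma\chi\le1$, the cross term can be cancelled by a functional without derivatives.

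\begin{lemma}\label{lya}
Let $\chi,\gamma>0$ and define
\[
E_0=\io\Big(\rho\log\rho+\frac{\gamma\chi}2S\Big),\qquad E_1=\io\Big(\rho\log\rho+\frac{\chi}{1+\e}(c-\rho\log c)\Big).
\]
The inequality $E'+\io|\nabla\rho|^2/\rho\le0$ holds with $E=E_0$ if $\Omega$ is convex, and with $E=E_1$ if $\gamma\chi\le1$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{ent}
\frac d{dt}\io\rho\log\rho=-\io\frac{|\nabla\rho|^2}\rho-\chi\io q\cdot\nabla\rho.
\end{equation}
Adding $\chi/2$ times the integral of \eqref{eqS} proves the assertion for $E_0$, as in \cite{J20}. Next,
\begin{align*}
\frac d{dt}\io(c-\rho\log c)&=\io(\nabla\rho+\chi\rho q)\cdot q+\e\io(1-w)(\Delta c-c+\rho)\\
&=(1+\e)\io q\cdot\nabla\rho-(\e-\chi)\io\rho s-\e\io c(w-1)^2.
\end{align*}
Combining this with \eqref{ent}, we obtain
\[
E_1'+\io\frac{|\nabla\rho|^2}\rho+\frac{\chi}{1+\e}\io\big((\e-\chi)\rho s+\e c(w-1)^2\big)=0.
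\]
The last integral is non-negative when $\chi\le\e$.
\end{proof}

\subsection{Proof of Theorem \ref{TH3}}
By \eqref{bdd} and \eqref{low}, both $E_0$ and $E_1$ are bounded from below. Since $\rho$ is bounded, Lemma \ref{lya} gives $\int_1^\infty\|\nabla\rho\|_2^2\,dt<\infty$. The integrand is uniformly continuous by Lemma \ref{lmcri}, so it tends to zero. Poincar\'e's inequality and the uniform bound on $\nabla\rho$ then show that $\rho(t)\to\M$ uniformly. By \eqref{cform}, $c(t)\to\M$ uniformly as well. Hence
\begin{equation}\label{w1}
\|w(t)-1\|_\infty\to0\qquad\text{as }t\to\infty.
\end{equation}

To obtain the rate, let
\[
y=\|\rho-\M\|_2^2+\gamma\chi\|\nabla c\|_2^2,\qquad h=\|\nabla\rho\|_2^2+\chi\|\Delta c\|_2^2+\chi\|\nabla c\|_2^2.
\]
Testing the two equations with $\rho-\M$ and $-\chi\Delta c$, respectively, we find
\[
\frac12y'+h=\chi\io(1-w)\nabla\rho\cdot\nabla c\le\frac{\sqrt\chi}2\|w-1\|_\infty\,h.
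\]
Moreover, $\|\nabla\rho\|_2^2\ge\lambda_1\|\rho-\M\|_2^2$ and $\|\Delta c\|_2^2\ge\lambda_1\|\nabla c\|_2^2$. Thus $h\ge\lambda_*y$ with $\lambda_*=\min\{\lambda_1,(1+\lambda_1)/\gamma\}$. Fix $\lambda'\in(\lambda,\lambda_*)$. By \eqref{w1}, $y'+2\lambda'y\le0$ for large $t$, and so $y(t)\le Ce^{-2\lambda't}$ for $t\ge1$.

Choose an integer $k>d/2$ with $(1-\frac d{2k})\lambda'\ge\lambda$. We apply
\[
\|f\|_\infty\le C\|f\|_{H^k(\Omega)}^{\frac d{2k}}\|f\|_2^{1-\frac d{2k}}
\]
to $f=\rho-\M$ and to $f=\nabla c$, whose $H^k$ norms are bounded for $t\geq1$ by Lemma \ref{lmcri}. This proves the first estimate in \eqref{rates}. The mean $\overline c(t)$ of $c(t)$ satisfies $\overline c(t)-\M=(\overline c(0)-\M)e^{-t/\gamma}$, and $\|c-\overline c\|_\infty\le C\|\nabla c\|_\infty$. This proves the second estimate.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{COR}.}
The right end of \eqref{cond1} decreases in $d$, and at $d=15$ it equals $\frac27+\frac2{\sqrt7}>1$. Global regularity therefore follows from Theorem \ref{TH1} in the first case, and from Theorem \ref{TH2}(i) in the second. In both cases $\gamma\chi\le1$, so Theorem \ref{TH3} applies.\qed

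\end{document}
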